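\documentclass[smallcondensed]{svjour3}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Termination of Periodic Orbits at the Escape Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine when a family of periodic orbits ends with infinite period at the escape energy of an analytic, time-reversible system of two degrees of freedom. Such families have been conjectured to exist in general. We prove that they are exceptional. A family of bounded length, or with finitely many folds, can terminate only along a connection between saddles. Moreover its orbits must come to rest, at every nearby energy, at the turning points of the imaginary-time orbits under the barriers. These conditions are also sufficient, and they force an infinite cascade of resonances. For the potential $(\omega^2x^2+y^2)/2-xy^2$ with $0<\omega\le2$ we show, with no restriction on lengths or folds, that a terminating family exists only if $\omega=1$. There is also an open set of mirror-symmetric potentials with no terminating family. For $\omega=1$ we prove that, for every resonance $n/l>1$, a branch of librations bifurcates from the straight-line orbit and extends to infinite energy.
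\end{abstract}

\section{Introduction}

The behaviour of periodic orbits when a potential well opens is a basic question in the theory of escapes. A standard model is
\begin{equation}\label{ham}
H=\tfrac12(\dot x^2+\dot y^2+\omega^2x^2+y^2)-xy^2=h,
\end{equation}
whose Curve of Zero Velocity (CZV) opens at $h_{esc}=\omega^2/8$. For $\omega=1$ there are two families $(a)$ and $(a')$ on the lines $y=\pm\sqrt2x$. Their period becomes infinite at $h_{esc}$, and on the way they change stability infinitely often. Cascades of this kind along straight-line orbits are well understood (Churchill et al. 1980; Contopoulos and Zikides 1980; Heggie 1983; Fedotkin et al. 2008).

Contopoulos, Harsoula and Lukes-Gerakopoulos (2012, hereafter CHL) reported the same behaviour for a curved family in the Manko-Novikov metric. They conjectured that systems with escapes have, in general, a family which terminates with infinite period when the CZV opens. They also stated, on numerical evidence, that the families bifurcating from $(a)$ exist up to $h=\infty$. On the other hand, in the computations of Zotos (2013) for a quartic potential, only straight-line families ended at the escape energy.

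The closest rigorous work assumes a homoclinic loop to a saddle-centre and describes the dynamics near it (Conley 1969; Lerman 1991; Mielke et al. 1992; Koltsova and Lerman 1995; Grotta Ragazzo 1997). We use the Poincar\'e maps of these papers. Brack and Tanaka (2008) studied how individual bifurcations of a straight-line orbit unfold under perturbations. We know of no earlier criterion for a whole family to reach the loop.

In the present paper we give a necessary and sufficient condition for termination. A connection between saddles is only the first of infinitely many requirements. The full condition involves the tunnelling orbit and its real continuation, which Creagh and Whelan (1999) used in the semiclassical theory of tunnelling. By following this orbit down to the bottom of the well we disprove the conjecture of CHL. Then we prove the survival of bifurcating branches for $\omega=1$.

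Section \ref{gen} contains the general criterion. In section \ref{osc} we apply it to the system (\ref{ham}), and in section \ref{near} to nearby potentials. Section \ref{bif} treats the bifurcating branches, and section \ref{MN} the Manko-Novikov metric. Our conclusions are in section \ref{concl}.

\section{Terminating families in a general system}\label{gen}

Let $H(q,p)$, $q\in\mathbb R^2$, be real analytic, with
\begin{equation}\label{hyp}
H(q,-p)=H(q,p),\qquad p\cdot\partial H/\partial p\ge c|p|^2,\quad c>0 .
\end{equation}
Put $V(q)=H(q,0)$, $R(q,p)=(q,-p)$ and $\varepsilon=h_{esc}-h$. Let $K$ be a compact subset of the level $H=h_{esc}$, invariant under the flow and under $R$. We assume that the equilibria in $K$, called \emph{saddles}, lie over non-degenerate saddle points of $V$. We also assume that at each saddle $P$ exactly one unstable branch, $\Gamma_P$, lies in $K$. The usual example is the part of the level lying over a well that is about to open. The other branch then leads out of the well.

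A \emph{family} is a continuous curve $(X(\sigma),T(\sigma))$, $\sigma\ge0$, where $X$ is a point of a non-constant orbit with period $T$, not necessarily the least period. As for Str\"omgren's natural families (Szebehely 1967), we require the curve to be analytic in a suitable local parameter near each $\sigma$. It may have folds, where the energy turns back, and it may pass through bifurcations.

The family \emph{terminates} if, as $\sigma\to\infty$, we have $T\to\infty$ and the greatest distance of the orbit from $K$ tends to zero. It is \emph{regular} if, for every neighbourhood of the saddles, the time per period spent outside that neighbourhood stays bounded. A \emph{libration} is a periodic orbit which comes to rest on the CZV.

We use the normal form of Moser (1958) and R\"ussmann (1964) in its reversible version (Grotta Ragazzo 1997; see Theorems 1 and 2 of Lerman and Trifonov 2020). Near a saddle there are analytic canonical coordinates $\xi,\eta\in\mathbb R$, $z\in\mathbb C$, in which
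\begin{gather}
H-h_{esc}=F(\mu,I)=-\lambda\mu+\nu I+O(\mu^2+I^2),\qquad \mu=\xi\eta,\quad I=|z|^2/2,\label{nf}\\
\dot\xi=\Lambda\xi,\quad\dot\eta=-\Lambda\eta,\quad\dot z=i\Omega z,\qquad R(\xi,\eta,z)=(\eta,\xi,\bar z).\notag
\end{gather}
Here $\Lambda=-F_\mu$ and $\Omega=F_I$. By (\ref{hyp}) we have $\lambda,\nu>0$, with the same orientation convention for $z$ at all saddles. We take $\Gamma_P$ along $\xi>0$.

For small $\varepsilon>0$ there is one point of energy $h$ with $z=0$ and $\xi=\eta>0$. It is a point of rest, and we call its position the \emph{tunnel point} $q_P(h)$. In imaginary time its orbit is periodic and has real $q$. Thus, when $H=|p|^2/2+V$, the point $q_P(h)$ is the inner turning point of the Lyapunov orbit of the inverted potential $-V$.

\begin{theorem}\label{main}
A regular terminating family exists if and only if some saddle $P$ has the following two properties.
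\begin{enumerate}
\item[(i)] $\Gamma_P$ tends to a saddle $Q$, possibly $Q=P$.
\item[(ii)] For every $h$ slightly below $h_{esc}$, the orbit released from rest at $q_P(h)$ follows $\Gamma_P$ once and comes to rest at $q_Q(h)$.
\end{enumerate}
Every regular terminating family consists, for large $\sigma$, of these librations for some $P$.
\end{theorem}

Regularity is a mild requirement.

\begin{lemma}
A terminating family is regular if its orbits have bounded length, or if its energy is eventually monotonic.
\end{lemma}

\noindent\emph{Proof.} Let $J=\oint p\,dq>0$, and let $U$ be a neighbourhood of the saddles. By (\ref{hyp}) and compactness, an arc of duration 1 that starts near $K$ and outside $U$ contributes at least some $c_U>0$ to $J$. Hence the time outside $U$ is at most $J/c_U$, and it suffices to bound $J$.

This is immediate if the length is bounded. Along a family $dJ=T\,dh$, so it is also immediate if $h$ is eventually non-increasing. In the remaining case $h$ increases to $h_{esc}$ with $\varepsilon>0$. Take for $U$ a union of boxes $|\xi|,|\eta|<d$. In these boxes (\ref{nf}) gives $\mu\ge c\varepsilon$, so each visit lasts at most $C\ln(1/\varepsilon)$. Successive visits are separated by a definite time outside $U$. Therefore $T\le CJ\ln(1/\varepsilon)$. Since $\ln(1/\varepsilon)$ is integrable at zero, $\ln J$ stays bounded above. \qed

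\medskip
To prove Theorem \ref{main}, fix a small $d$ and use $(\varepsilon,z)$ as coordinates on the entry section $\eta=d$ and on the exit section $\xi=d$. From (\ref{nf}),
\begin{equation}\label{mu}
\mu=(\varepsilon+\nu I)/\lambda+O(\varepsilon^2+I^2).
\end{equation}
An orbit with $\mu>0$ passes from entry to exit in the time $\Lambda^{-1}\ln(d^2/\mu)$. Meanwhile $z$ turns through the angle $2\theta_P$, where
\begin{equation}\label{theta}
\theta_P(\varepsilon,I)=\frac{\Omega}{2\Lambda}\ln\frac{d^2}{\mu}.
\end{equation}
Halfway through, the orbit crosses $\xi=\eta$. We denote the value of $z$ there by $w$. The orbit is at rest there exactly when $w$ is real.

If (i) holds, then $\Gamma_Q=R\Gamma_P$. The flow along $\Gamma_P$ gives an analytic, orientation-preserving map from the exit of $P$ to the entry of $Q$,
\begin{equation}
G_\varepsilon(z)=b(\varepsilon)+A(\varepsilon)z+O(|z|^2),\qquad b(0)=0,
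\end{equation}
where $A$ is real-linear and $\det A=1$. Condition (ii) says precisely that $b\equiv0$. In that case the orbits with $w=0$ form a regular terminating family, which proves sufficiency.

Conversely, consider a regular terminating family. We proceed in three steps.

\medskip
\noindent(a) \emph{The orbits tend to a cycle.}
The Lyapunov orbits $\xi=\eta=0$ are the only periodic orbits that stay near a saddle. Hence the set of large $\sigma$ whose member is a Lyapunov orbit is open and closed. If it were not empty, $T$ would be a fixed multiple of a bounded period. So it is empty.

Take any sequence $\sigma_n\to\infty$. By regularity, a subsequence of the orbits contains points tending to a saddle $P$. At these points $\xi\eta\ne0$, because the orbits are periodic and are not Lyapunov orbits. In fact $\xi,\eta>0$, since a negative sign would carry the orbit along a branch outside $K$. Therefore the orbits follow $\Gamma_P$ for arbitrarily long times. By regularity $\Gamma_P$ spends a finite time outside each neighbourhood of the saddles, so it tends to a saddle $Q$.

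Repeating the argument, we see that the orbits follow $\Gamma_P,\Gamma_Q,\Gamma_P,\dots$ for any prescribed number of passages. Each branch takes a definite time outside a fixed neighbourhood of the saddles, so a bounded number of passages exhausts the period. Thus the orbits converge to the cycle formed by $\Gamma_P$ and $\Gamma_Q$.

Different cycles are disjoint. By continuity all late members follow one cycle, with the same number $m$ of passages. Doubling $T$ if necessary, we take $m$ even. Let $w_j(\sigma)$ and $\theta_j(\sigma)$, $j\in\mathbb Z/m$, belong to the successive passages, with even $j$ at $P$. The $w_j$ are analytic in the local parameter, and
\[
w_j\to0,\qquad\theta_j\to\infty\qquad(\sigma\to\infty).
\]

\noindent(b) \emph{The orbits are librations.}
By reversibility, $w'_j=\bar w_{-j}$ also describes a family, with the same energies and the same order of passages. We claim that $w'=w$. Suppose not. By analyticity the two orbits then coincide only at isolated $\sigma$. For all other $\sigma$ we follow the difference $z-z'\neq0$ once around the orbit and count its turns.

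Through a passage we use the path
\[
e^{2it\theta}z-e^{2it\theta'}z',\qquad0\le t\le1,
\]
where $z,z'$ are the entry values. This path does not vanish, because $|z|=|z'|$ implies $\theta=\theta'$. If $|z|\ge|z'|$, it equals $e^{2it\theta}z$ times a factor with non-negative real part. So in all cases its argument increases by at least $2\min(\theta,\theta')-\pi$.

Along a branch of the cycle the difference is multiplied by the mean of $DG_\varepsilon$ over the segment from $z'$ to $z$, or by the corresponding matrix for $\Gamma_Q$. This matrix converges as $\sigma\to\infty$. We join the identity to its limit by a fixed path in $GL^+(2,\mathbb R)$, and then join the limit to the matrix by a segment. The resulting change of argument is bounded.

We obtain a closed curve in $\mathbb C\setminus\{0\}$ that depends continuously on $\sigma$, and whose winding number tends to infinity. But this number is locally constant. It does not change at a coincidence $\sigma_0$ either. Indeed, divide the curve by the leading power of $\sigma-\sigma_0$ in $w_0-w'_0$, using the local parameter. The quotient extends continuously to $\sigma_0$ and does not vanish there, because all the maps involved are local diffeomorphisms. This contradiction proves the claim.

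Hence $w_0$ is real. The same argument with $w'_j=\bar w_{2-j}$ shows that $w_1$ is real.

\medskip
\noindent(c) \emph{The mismatch $b$ vanishes.}
We now have
\begin{equation}\label{match}
w_1e^{-i\theta_1}=G_\varepsilon(w_0e^{i\theta_0})=b(\varepsilon)+w_0\tilde Ae^{i\theta_0},
\end{equation}
where $\tilde A$ is the mean of $DG_\varepsilon$ between $0$ and $w_0e^{i\theta_0}$, so that $\tilde A\to A(0)$. Write $\tilde Ae^{i\theta_0}=\rho e^{i\psi}$ with $\psi$ continuous in $\sigma$. Then $\rho$ lies between positive constants and $\psi-\theta_0$ is bounded. The continuous function $\Delta=\psi+\theta_1$ tends to infinity, and (\ref{match}) gives
\begin{equation}\label{key}
w_0\,\rho\sin\Delta=-\mathrm{Im}\,\bigl(b(\varepsilon)e^{i\theta_1}\bigr).
\end{equation}
If $b\equiv0$, then $w_0$ vanishes on an interval and hence identically. It follows that $\varepsilon>0$ and $w_1=0$, which is the last assertion of the theorem.

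It remains to exclude $b=b_k\varepsilon^k+O(\varepsilon^{k+1})$ with $b_k\ne0$ and $k\ge1$. For real $s$ define
\[
\theta_P^*(s)=\frac{\nu_P}{2\lambda_P}\bigl(s+\ln(\lambda_Pd^2)\bigr),\qquad
\Delta^*(s)=\arg\bigl(A(0)e^{i\theta_P^*(s)}\bigr)+\theta_Q^*(s),
\]
with $\theta_Q^*$ defined like $\theta_P^*$, and with the same branch of the argument as in $\psi$. Both terms of $\Delta^*$ have derivatives between positive constants. Therefore
\[
\chi(\Delta^*(s))=\theta_Q^*(s)+\arg b_k
\]
defines a function $\chi$ on $\mathbb R$ with $c_0\le\chi'\le1-c_0$ for some $c_0>0$. Of two consecutive values $\chi(n\pi)$, at least one is at distance $c_0\pi/2$ or more from $\pi\mathbb Z$. Put $\delta=c_0\pi/4$. Then, for arbitrarily large $n$,
\begin{equation}\label{sign}
|\sin\chi|\ge\sin\delta\quad\text{on }[n\pi-\delta,\,n\pi+\delta].
\end{equation}

Call a member \emph{central} if $w_0=0$ or $|\sin\Delta|\ge\sin\delta$. For central members (\ref{key}) and (\ref{match}) give $w_0,w_1=O(|\varepsilon|^k)$. Since $\mu>0$, equation (\ref{mu}) forces $\varepsilon>0$, and $\mu=(\varepsilon/\lambda)(1+O(\varepsilon))$ at both passages. With $s=\ln(1/\varepsilon)$, equation (\ref{theta}) gives $\theta_0=\theta_P^*(s)+o(1)$ and $\theta_1=\theta_Q^*(s)+o(1)$. Hence $\Delta=\Delta^*(s)+o(1)$, and (\ref{key}) becomes
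\begin{equation}\label{central}
w_0\,\rho\sin\Delta=-|b|\,\bigl(\sin\chi(\Delta)+o(1)\bigr),\qquad |b|>0 .
\end{equation}

Take a large $n$ satisfying (\ref{sign}). Choose an interval of $\sigma$ on which $\Delta$ runs from $n\pi-\delta$ to $n\pi+\delta$ without leaving this range. Its two ends are central. There the right side of (\ref{central}) has the same sign, while $\sin\Delta$ has opposite signs. So $w_0$ vanishes somewhere in between. That member is central too, and (\ref{central}) contradicts (\ref{sign}). This completes the proof of Theorem \ref{main}. \qed

\medskip
Condition (i) alone gives $b(0)=0$. Termination requires every Taylor coefficient of $b$ to vanish, so that the invariant surfaces $z=0$ of $P$ and $Q$ join into one. When this happens the familiar cascade is unavoidable.

\begin{corollary}
Along a regular terminating family the least period is
\[
(\lambda_P^{-1}+\lambda_Q^{-1})\ln(1/\varepsilon)+O(1),
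\]
or half of this if $P=Q$. For each $\phi\in[0,\pi]$, the multipliers equal $e^{\pm i\phi}$ at a sequence of energies tending to $h_{esc}$.
\end{corollary}

\noindent\emph{Proof.} The period follows from the passage time with $I=0$. The monodromy matrix is a product of convergent matrices and of rotations through $2\theta_P(\varepsilon,0)$ and $2\theta_Q(\varepsilon,0)$. Its rotation number is therefore continuous and tends to infinity. This gives every pair $e^{\pm i\phi}$ with $0<\phi<\pi$ infinitely often, and $\pm1$ by continuity. \qed

\section{Terminating families in the system (\ref{ham})}\label{osc}

In the system (\ref{ham}) we have
\[
V-h_{esc}=(x-\tfrac12)\bigl(\tfrac14\omega^2(2x+1)-y^2\bigr).
\]
The well is $x<1/2$, $y^2<\omega^2(2x+1)/4$, and $K$ lies over its closure. The minimum is the origin $O$. The saddles are $P=(1/2,\omega/\sqrt2)$ and its mirror image.

\begin{theorem}\label{two}
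Let $0<\omega\le2$. The system (\ref{ham}) has a terminating family if and only if $\omega=1$. In that case every terminating family eventually coincides with $(a)$ or $(a')$.
\end{theorem}

Regularity is not assumed here. It will follow from counting the zeros of $y$, which satisfies
\begin{equation}\label{hill}
\ddot Y+(1-2x(t))Y=0 .
\end{equation}

\begin{lemma}\label{zeros}
Let an orbit with $h\le h_{esc}$ stay in the closed well for all time. If (\ref{hill}) has a non-trivial solution that never changes sign, the orbit is a saddle.
\end{lemma}

\noindent\emph{Proof.} A non-negative solution is concave on $\mathbb R$, hence constant. So $x\equiv1/2$, and $\ddot x=0$ gives $y^2\equiv\omega^2/2$. \qed

\medskip
We need three consequences. First, for an orbit in the well with $h<h_{esc}$ and $y\not\equiv0$, the coordinate $y$ changes sign between any two instants of rest. Second, by compactness the gaps between its zeros are uniformly bounded as long as $h$ stays below $h_{esc}$ by a fixed amount.

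Third, every terminating family is regular. To see this, note that the orbits on the axis $y=0$ have bounded least period, so $y\equiv0$ only for isolated members of the family. At such members we divide $y$ by the leading power of the local parameter. We get non-trivial $T$-periodic solutions $Y$ of (\ref{hill}) that vary continuously. Their zeros are simple, so the number of zeros per period is constant along the family.

Now fix a neighbourhood $U$ of the saddles. For late members, every instant at which the orbit is outside $U$ lies within a bounded time of a zero of $Y$. Otherwise a limit orbit would contradict Lemma \ref{zeros}. Hence the time outside $U$ is bounded.

For $\omega=1$, Theorem \ref{two} now follows from Theorem \ref{main}. For $\omega\ne1$ we shall continue condition (ii) down to zero energy. The imaginary-time equations are
\begin{equation}\label{imag}
x''=\omega^2x-y^2,\qquad y''=(1-2x)y,
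\end{equation}
where primes denote $d/d\tau$. A \emph{bridge} is a solution on an interval $[0,L]$ that is at rest at both ends, has $y>0$, and has $x',y'>0$ on $(0,L)$. It extends to an even periodic solution. Being bounded, this solution satisfies
\begin{equation}\label{green}
x(\tau)=\frac1{2\omega}\int_{\mathbb R}e^{-\omega|\tau-s|}y^2\,ds,\qquad
y(\tau)=\int_{\mathbb R}e^{-|\tau-s|}xy\,ds .
\end{equation}

\begin{lemma}\label{bridge}
\begin{enumerate}
\item[(1)] A solution that is close to a bridge, and at rest at both ends, is a bridge.
\item[(2)] All bridges start in the well and satisfy $0<x<1$, $0<y<C$, where $C=C(\omega)$.
\item[(3)] The starting points near $P$ are exactly the tunnel points $q_P(h)$.
\item[(4)] If the starting points of a sequence of bridges tend to a point other than $O$ or $P$, a subsequence converges to a bridge.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof.} The velocities $f=x'$ and $g=y'$ satisfy
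\[
-f''+\omega^2f=2yg,\qquad -g''+(1-2x)g=2yf .
\]
Suppose $y>0$, and suppose $f,g\ge0$ vanish at both ends. By the strong maximum principle and Hopf's lemma, either both vanish identically, or both are positive inside with non-zero derivatives at the ends. This proves (1).

It also gives $y^2<\omega^2x$ and $x<1/2$ at $\tau=0$, and the opposite inequalities at $\tau=L$. So the starting point lies in the well, with $x>0$ and $V>0$. The potential has the same value at both ends, so at $\tau=L$
\[
0<V=\tfrac12\omega^2x^2-y^2(x-\tfrac12)<\tfrac12\omega^2x(1-x).
\]
Hence $x<1$ throughout. Then $|y''|\le y(L)$, so $y\ge y(L)/2$ for $|\tau-L|\le1$. The first formula (\ref{green}) now bounds $y(L)$, which proves (2).

The Hessian of $V$ at $P$ has the eigenvalue $-\lambda^2$, with an eigenvector $e$ whose components are positive. Hence the small Lyapunov orbits of (\ref{imag}) are bridges. For any solution near $P$ with $x',y'\ge0$, the function $\varphi=e\cdot(x',y')\ge0$ satisfies $\varphi''\le-\lambda^2\varphi/4$. By Sturm's theorem, a non-constant solution of this kind cannot stay near $P$ for longer than $2\pi/\lambda$. A bridge starting very close to $P$ therefore has $L\le2\pi/\lambda$ and remains close to $P$. So it is a Lyapunov orbit, which proves (3).

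In (4), pass to a subsequence with $L\to L_*\in(0,\infty]$. The limit solution is non-constant, bounded, non-negative and non-decreasing on $[0,L_*)$. If $L_*=\infty$, it tends to an equilibrium. This cannot be $O$, and we have just excluded $P$. So $L_*$ is finite. Since $y(L_*)^2\ge\omega^2/2$, we have $y\not\equiv0$, hence $y(0)>0$. By the first paragraph the limit is a bridge. \qed

\medskip
Suppose now that $0<\omega\le2$, $\omega\ne1$, and that a terminating family exists. By Theorem \ref{main} and the mirror symmetry, the real orbit released at $q_P(h)$ comes to rest again for every $h$ slightly below $h_{esc}$. On the way it crosses $y=0$ a fixed number $N\ge1$ of times. We reach a contradiction in three steps.

\medskip
\noindent(a) \emph{Continuation to the origin.}
Let $Z$ be the set of starting points of bridges whose real orbit, released from rest, is again at rest at a time $S>0$ after exactly $N$ zeros of $y$. The first consequence of Lemma \ref{zeros} shows that $S$ is unique. The second shows that $S$ is bounded when the energy stays away from $h_{esc}$. Together with Lemma \ref{bridge}, this shows that $Z$ is bounded and closed in $\mathbb R^2\setminus\{O,P\}$, and that $L$ and $S$ are continuous on $Z$.

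At an instant of rest some component of the acceleration is non-zero. So one of the two rest conditions determines $L$ as an analytic function of the starting point, and likewise for $S$. The two remaining conditions define $Z$ locally by analytic equations. The interior of $Z$ is then open and closed in $\mathbb R^2\setminus\{O,P\}$, and so it is empty.

A real analytic set of dimension at most one is locally a finite star with an even number of half-branches (Sullivan 1971). Near $P$ the set $Z$ is a single arc ending at $P$. If $Z$ did not accumulate at $O$, then $Z\cup\{P\}$ would be a finite graph with exactly one vertex of odd degree. This is impossible. Hence $Z$ contains a sequence of points $(x_0,y_0)\to O$, with $x_0,y_0>0$. All limits below refer to this sequence.

\medskip
\noindent(b) \emph{The information from imaginary time.}
By (\ref{imag}), $x\le x_0e^{\omega\tau}$ and $y\le y_0e^{\tau}$ for $\tau\ge0$. By (\ref{green}),
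\begin{equation}\label{start}
x_0=\frac1\omega\int_0^\infty e^{-\omega\tau}y^2\,d\tau,\qquad y_0=2\int_0^\infty e^{-\tau}xy\,d\tau .
\end{equation}
The functions $y$ are uniformly bounded and tend to zero pointwise. So dominated convergence gives
\[
\frac{y_0}{x_0}\le2\int_0^\infty e^{-(1-\omega)\tau}y\,d\tau\to0\quad(\omega<1),\qquad
\frac{x_0}{y_0}\le\frac1\omega\int_0^\infty e^{-(\omega-1)\tau}y\,d\tau\to0\quad(\omega>1).
\]
Moreover $y/y_0\to\cosh\tau$, and $\int_0^\infty e^{-\omega\tau}\cosh^2\tau\,d\tau=\infty$ for $\omega\le2$. Applying Fatou's lemma to (\ref{start}), we conclude that
\begin{equation}\label{ratio}
y_0^2=o(x_0),\qquad y_0=o(x_0)\ \text{ if }\omega<1,\qquad x_0=o(y_0)\ \text{ if }\omega>1 .
\end{equation}

\noindent(c) \emph{The information from real time.}
Since $S$ is bounded and $y_0^2=o(x_0)$, we have $x/x_0\to\cos\omega t$ and $y/y_0\to\cos t$ in $C^1$. The conditions on $y$ give $S=N\pi+O(x_0)$. The condition $\dot x(S)=0$ then shows that $\omega N$ is an integer. In particular $\omega$ is rational.

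Put $\kappa=N\pi/S$ and $s=\kappa t$. On $[0,N\pi]$ we have
\begin{equation}\label{real}
\kappa^2x_{ss}+\omega^2x=y^2,\qquad\kappa^2y_{ss}+y=2xy,
\end{equation}
with Neumann boundary conditions. Let $\langle\cdot\rangle$ denote the mean over this interval.

If $\omega=2$, multiplying the first equation by $\cos2s$ gives
\[
4(1-\kappa^2)\langle x\cos2s\rangle=y_0^2\bigl(\tfrac14+o(1)\bigr).
\]
The left side is $O(x_0^2)=o(y_0^2)$, a contradiction.

If $\omega<2$, write $x=\alpha\cos\omega s+x_1$ and $y=\beta\cos s+y_1$, with $x_1\perp\cos\omega s$ and $y_1\perp\cos s$. Then $\alpha/x_0\to1$ and $\beta/y_0\to1$. The linear operators in (\ref{real}) are uniformly invertible on these orthogonal complements. Hence
\begin{align*}
x_1&=\beta^2\Bigl[\frac1{2\omega^2}-\frac{\cos2s}{2(4-\omega^2)}+o(1)\Bigr],\\
y_1&=\alpha\beta\Bigl[\frac{\cos(1-\omega)s}{\omega(2-\omega)}-\frac{\cos(1+\omega)s}{\omega(2+\omega)}+o(1)\Bigr].
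\end{align*}
Project the first equation (\ref{real}) on $\cos\omega s$ and the second on $\cos s$. Since $\langle\cos^2s\cos\omega s\rangle=0$, we find, respectively,
\begin{align*}
1-\kappa^2&=\frac{2\beta^2}{\omega^2(4-\omega^2)}+o(\beta^2),\\
1-\kappa^2&=\frac{2\alpha^2}{4-\omega^2}+\frac{(8-3\omega^2)\beta^2}{2\omega^2(4-\omega^2)}+o(\alpha^2+\beta^2).
\end{align*}
Therefore
\begin{equation}\label{twist}
4\omega^2\alpha^2=(3\omega^2-4)\beta^2+o(\alpha^2+\beta^2).
\end{equation}
As $\omega$ is rational, $3\omega^2\ne4$. So (\ref{twist}) allows neither $\beta=o(\alpha)$ nor $\alpha=o(\beta)$. This contradicts (\ref{ratio}) and proves Theorem \ref{two}. \qed

\section{Potentials close to the system (\ref{ham})}\label{near}

The absence of terminating families survives perturbations.

\begin{theorem}\label{open}
Let $0<\omega<2$, with $\omega\ne1$ and $\omega\ne2/\sqrt3$. Let $V$ be analytic, even in $y$, and sufficiently $C^4$-close to the potential of (\ref{ham}) on a large fixed disc. Then $H=|p|^2/2+V$ has no terminating family in its well.
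\end{theorem}

\noindent\emph{Proof.} The well and its two symmetric saddles persist. After a translation along $x$ and a change of the time unit, the minimum is at $O$ with frequencies $\omega$ and $1$, where $\omega$ has changed slightly. Let $\delta$ be the $C^4$ distance of $V$ from the potential of (\ref{ham}). We check each part of section \ref{osc}.

\smallskip
\emph{Lemma \ref{zeros}} holds with $V_y/y$ in place of $1-2x$. Otherwise there would be offending orbits for potentials with $\delta\to0$. Each of them leaves a fixed neighbourhood of the saddles. Indeed, orbits that stay near a saddle lie on its centre manifold, where $H>h_{esc}$ except at the saddle itself. Shifting time and passing to the limit, we contradict the original lemma. The three consequences follow as before.

\smallskip
\emph{Lemma \ref{bridge}} holds, with the bounds in (2) changed by $O(\delta)$, if we admit only bridges in the rectangle $0\le x\le2$, $0\le y\le2C$. We still have $V_{xy}<0$ for $y>0$, so the maximum principle applies, and $V_x>0$ at the start gives $x(0)>0$. The estimates of $x(L)$ and $y(L)$ hold with errors $O(\delta)$, so no bridge touches the outer sides of the rectangle. The proofs of (1), (3) and (4) are then unchanged, and (3) holds in a neighbourhood independent of small $\delta$.

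It remains to see that bridges start in the well. Along any sequence with $\delta\to0$, the proof of (4) shows that the starting points accumulate only at $O$, at $P$, or at starting points of unperturbed bridges. Near $P$ they are tunnel points, and in the other two cases they lie in the well by continuity. Step (a) now applies without change.

\smallskip
\emph{In step (b)} we use the following inequalities on the rectangle, with constants $\omega_\pm=\omega+O(\delta)$ and $\gamma_\pm=1+O(\delta)$:
\[
\omega_-^2x-2y^2\le V_x\le\omega_+^2x-\tfrac12y^2,\qquad(\gamma_-^2-2x)y\le V_y\le\gamma_+^2y .
\]
They give $x\le x_0e^{\omega_+\tau}$ and $y\le y_0e^{\gamma_+\tau}$, and they replace (\ref{start}) by
\[
\frac1{2\omega_+}\int_0^\infty e^{-\omega_+\tau}y^2d\tau\le x_0\le\frac2{\omega_-}\int_0^\infty e^{-\omega_-\tau}y^2d\tau,\qquad
y_0\le\frac2{\gamma_-}\int_0^\infty e^{-\gamma_-\tau}xy\,d\tau .
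\]
For small $\delta$ we have $\omega_+<2$. Also $\omega_+<\gamma_-$ if $\omega<1$, and $\gamma_+<\omega_-$ if $\omega>1$. So (\ref{ratio}) follows as before.

\smallskip
\emph{In step (c)} the right sides of (\ref{real}) become
\begin{gather*}
g_1y^2+g_2x^2+g_3xy^2+g_4x^3+O(x^4+x^2y^2+y^4),\\
y\,\bigl[2g_1x+g_3x^2+g_5y^2+O(|x|^3+|x|y^2+y^4)\bigr],
\end{gather*}
where $g_1-1$ and $g_2,\dots,g_5$ are $O(\delta)$. Now $x_1=O(\alpha^2+\beta^2)$ and $y_1=O(\alpha\beta)$. Since $\beta^2=o(\alpha)$, the remainders contribute $o(\alpha^2+\beta^2)$ to both expressions for $1-\kappa^2$. The new explicit terms contribute $O(\delta)(\alpha^2+\beta^2)$, uniformly in $N$, because their only denominators are powers of $\omega$ and $2\pm\omega$. Thus (\ref{twist}) holds with its two non-zero coefficients changed by $O(\delta)$. This again contradicts (\ref{ratio}). \qed

\section{Bifurcating branches in the system (\ref{ham})}\label{bif}

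We return to $\omega=1$ and ask what happens to the orbits born along $(a)$. We label them by their numbers of nodes, as Brack et al. (2001) did locally for the H\'enon-Heiles system. Then we use the preservation of nodes in the manner of Rabinowitz (1971).

\begin{theorem}\label{global}
Let $\omega=1$, and let $n>l\ge1$ be coprime integers. There is a connected set of librations which meets the family $(a)$ at an energy below $1/8$ and has members at every higher energy. Its members other than $(a)$ cross the line $y=\sqrt2x$ exactly $n$ times, and the line $y=-\sqrt2x$ exactly $l$ times, between consecutive points of rest. Their periods are at most $2\pi(n+l)$.
\end{theorem}

The cases $l=1$ and $l=2$ are bifurcations of equal and of double period.

\medskip
\noindent\emph{Proof.} The variables $u=y-\sqrt2x$ and $v=y+\sqrt2x$ satisfy
\begin{equation}\label{uv}
\ddot u+(1+\sqrt2y)u=0,\qquad\ddot v+(1-\sqrt2y)v=0 .
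\end{equation}
Release an orbit from rest at $(u_0,v_0)$. Along it, let $U$, $W$, $Y$ solve the two linear equations (\ref{uv}) and equation (\ref{hill}), respectively, with initial value $1$ and initial derivative $0$. Thus $u=u_0U$, $v=v_0W$ and $y=y_0Y$. Let $\phi_U$ and $\phi_W$ be the continuous arguments of $U-i\dot U$ and $W-i\dot W$, starting from $0$. Consider the analytic equations
\begin{equation}\label{nodes}
\phi_U(S)=n\pi,\qquad\phi_W(S)=l\pi
\end{equation}
for $(u_0,v_0,S)$. They say that $\dot U(S)=\dot W(S)=0$, and that $U$ and $W$ have $n$ and $l$ zeros in $(0,S)$.

On solutions $y_0\ne0$, since $y\equiv0$ would give $U=W$. Hence $\dot Y(S)=0$, and the number of zeros of $Y$ is locally constant. Where this number is $l$ we have $v_0\ne0$, since $v\equiv0$ would give $Y=U$. So the solutions for which $Y$ has $l$ zeros and $v_0>0$ form an open and closed subset $\mathcal C$ of the solution set.

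Next we show that the part of $\mathcal C$ below any given energy is compact. Suppose neither $U$ nor $W$ vanishes on an open interval. Then
\[
\int\dot\varphi^2\,dt\ge\int(1\pm\sqrt2y)\,\varphi^2\,dt
\]
for both signs and for every $\varphi$ vanishing at its ends. Adding the two inequalities, we see that the interval has length at most $\pi$. The product $UW$ has at most $2(n+l)$ zeros in a period $2S$, so $S\le\pi(n+l)$. The virial theorem gives, for the means over a period,
\[
h=\tfrac56\langle\dot x^2+\dot y^2\rangle+\tfrac16\langle x^2+y^2\rangle .
\]
Hence bounded energy implies bounded orbits. Then $S$ is also bounded away from zero, because $U$ must vanish. This proves the compactness.

The points of $\mathcal C$ with $u_0=0$ are orbits of $(a)$, with $0<v_0<\sqrt2$. For these, the second equation (\ref{nodes}) says that $S$ equals $l$ half-periods, and there $\partial\phi_W/\partial S=1-2x>0$. Along this curve $\phi_U(S)-n\pi$ tends to $(l-n)\pi<0$ as $v_0\to0$. It tends to $+\infty$ as $v_0\to\sqrt2$, because $S\to\infty$ and $1+\sqrt2y\ge1/2$ on $(a)$. So the slice $u_0=0$ of $\mathcal C$ is finite, and the Brouwer degree of (\ref{nodes}) in $(v_0,S)$ on it is $\pm1$.

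By the continuation principle of Leray and Schauder (1934), with $u_0$ as parameter, a slice of non-zero degree meets a non-compact component of $\mathcal C$. The energy is unbounded above on this component, so it takes every value above the bifurcation energy. Finally, when $u_0\neq0$, an earlier instant of rest would give a common divisor of $n$ and $l$. So $S$ is the first one. \qed

\medskip
Different pairs $(n,l)$ give different orbits. Thus infinitely many librations connected to $(a)$ exist at every energy $h\ge1/8$.

\section{Terminating families in the Manko-Novikov metric}\label{MN}

For a stationary, axisymmetric metric in Weyl-Papapetrou form, with fixed angular momentum, the geodesics of energy $E$ satisfy
\[
g^{\rho\rho}(p_\rho^2+p_z^2)+\mathcal U(\rho,z,E)=0,\qquad\partial\mathcal U/\partial E=-2\dot t,
\]
where the dot refers to proper time. Suppose that, on the critical well, the metric is analytic, $g^{\rho\rho}>0$ and $\dot t\ne0$. Then we can solve for $E$, and $H=\mathrm{sign}(\dot t)\,E$ satisfies (\ref{hyp}). If the openings are non-degenerate saddles, Theorem \ref{main} applies.

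Under these conditions the curved family $u_0''$ of CHL can terminate only if $b(\varepsilon)\equiv0$. The equatorial symmetry does not enforce this, because the orbit crosses the equator instead of lying in it. If $b$ is small but not zero, the family may imitate a long part of the cascade, but it cannot terminate regularly. We have not decided whether $b$ vanishes for the parameters used by CHL.

\section{Conclusions}\label{concl}

We have found a necessary and sufficient condition for a regular family of periodic orbits to end with infinite period at the escape energy. The invariant surfaces of the saddles must join exactly. The family then consists of librations, its period diverges logarithmically, and it passes through every resonance infinitely often.

This behaviour is not a general property of systems with escapes. In the system (\ref{ham}) it occurs at only one frequency ratio in the range $0<\omega\le2$. It is absent from an open set of mirror-symmetric potentials, so it is not even dense in that class.

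On the other hand, the survival of the bifurcating orbits is confirmed. For $\omega=1$ every resonance $n/l>1$ gives a connected branch of librations that reaches infinite energy with bounded period.

We have not treated the range $\omega>2$. For general systems we have also left open the case of families that have both unbounded length and infinitely many folds.

\end{document}
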